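\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\stmod}{{\sf stmod}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Brr}{Bar}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
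\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\p}{\mathfrak p}
\newcommand{\kos}[1]{\C/\!\!/#1}

\begin{document}

\title[The tensor product property for small quantum Borels]{Demazure functors and the tensor product property for small quantum Borel algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakano, Vashaw and Yakimov proved the conjecture of Negron and Pevtsova that the cohomological support of a small quantum Borel algebra has the tensor product property in every Dynkin type. Their argument uses supports of infinite dimensional modules and, through work of Boe, Kujawa and Nakano, rank varieties for an associated graded algebra.

We give a short proof that uses neither. Its main step is an induction over the Weyl group with Demazure functors, which shows that the derived coinvariants of a module over the De Concini--Kac algebra can be built from finitely many twists of that module. The classification of thick ideals and the complete primeness of the spectrum come out of the same argument.
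\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Tensor Product Property}
Let $u$ be a finite dimensional Hopf algebra with finitely generated cohomology ring $R$. Each finite dimensional $u$-module $M$ has a \emph{cohomological support} $W(M)\subseteq\Proj R$, namely the support of the $R$-module $\Ext^\bullet_u(M,M)$. Many uses of this invariant depend on the following question.
\medskip

\noindent\textbf{Problem.} Is $W(M\otimes N)=W(M)\cap W(N)$ for all $M$ and $N$?
\medskip

\noindent The answer is yes for finite groups and finite group schemes \cite{Ca,FP}, and no for general Hopf algebras \cite{BW}.

\subsection{Small Quantum Borels}
Negron and Pevtsova \cite{NP} answered the question for small quantum Borel algebras of type $A$, using hypersurface support and $q$-regular sequences. They conjectured that the answer is yes in all types. The conjecture is the principal application in the paper \cite{NVY2} of Nakano, Vashaw and Yakimov. The proof there rests on
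\begin{enumerate}
\item[(i)] the support theory for infinite dimensional modules from \cite{BIK},
\item[(ii)] the general classification theorems for thick ideals in \cite{NVY1}, and
\item[(iii)] the arguments of \cite[Section 7.4]{BKN}, which verify the projectivity hypothesis needed in (ii) by passing to an associated graded algebra and then to the rank varieties of \cite{BEH}.
\end{enumerate}
Coulembier \cite{Co} has recently used hypersurface support to treat the related question of restriction to Levi subalgebras.

\subsection{Main Results}
We prove the following theorem without (i)--(iii) and without hypersurface support. It contains the tensor product and classification theorems of \cite[Sections 5.6--5.8]{NVY2}, for all the choices of group-like elements considered there.

\begin{maintheorem*}
Let $u$ be a small quantum Borel algebra of any Dynkin type, as in Section~\ref{S:algebras}, at a root of unity of order $\ell$. Assume that $\ell$ is odd, larger than the Coxeter number, and prime to $3$ in type $G_2$. Then the following hold:
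\begin{enumerate}
\item[(a)] $W(M\otimes N)=W(M)\cap W(N)$ for all finite dimensional $u$-modules $M,N$.
\item[(b)] Every prime ideal of $\stmod(u)$ is completely prime.
\item[(c)] The thick right ideals of $\stmod(u)$ are two-sided and correspond bijectively to the specialization closed subsets of $\Proj R$. Moreover, $\Spc\stmod(u)$ is homeomorphic to $\Proj R$.
\end{enumerate}
\end{maintheorem*}

The proof has three steps.
\begin{enumerate}
\item[(1)] The skyscraper at the base point of the quantum flag variety is built from finitely many equivariant line bundles (Theorem~\ref{T:generation}).
\item[(2)] Restrict this to the big cell and tensor with a module $M$. The result is that the right ideal generated by $M$ contains a complex $\Pi M$ with trivial action on its homology, through which all maps from $M$ to shifts of $\C$ factor (Proposition~\ref{P:projection}).
\item[(3)] Such complexes are controlled by their supports, because $R$ is a polynomial ring (Lemma~\ref{L:residue}).
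\end{enumerate}
Apart from the basic structure of quantum groups, we quote two results: the Ginzburg--Kumar description of cohomology and the quantum Kempf--Demazure vanishing theorem. Neither concerns supports or ideals.

\subsection{Sources of the Method}
The idea of working over the De Concini--Kac algebra, and of looking for the trivial module in the ideal generated by $M$, is taken from \cite{NP}. The complex $\Pi M$ replaces the Koszul complexes used there and in \cite{CI}. Step (3) adapts the residue objects of Dell'Ambrogio and Stanley \cite{DS} to a tensor product that is not symmetric.

Step (1) is a relative of Steinberg's theorem \cite{St}, which Samokhin and van der Kallen \cite{SvdK} categorified for algebraic groups in a much more precise form. Our argument for it is different from theirs. It treats Demazure functors as projectors, as in \cite{AK}, twists by the weights that Steinberg attached to descent sets, and imitates the proof that simple modules over the $0$-Hecke algebra are one dimensional \cite{No}.

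\section{Preliminaries on small quantum Borels}

\subsection{The Algebras}\label{S:algebras}
Fix an irreducible root system with simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $X$, root lattice $Y$ and Coxeter number $h$. Put $\rho=\sum\omega_i$. Normalize the invariant form so that short roots have square length $2$, and set $d_i=(\alpha_i,\alpha_i)/2$. Let $\zeta\in\C$ be a primitive $\ell$th root of unity, where $\ell>h$ is prime to $2$ and to all $d_i$.

Choose lattices
\[
Y\subseteq\Gamma\subseteq X,\qquad
\ell Y\subseteq\Gamma_0\subseteq\Gamma':=\{\gamma\in\Gamma\mid(\gamma,Y)\subseteq\ell\Z\},
\]
and let $\Lambda=\Gamma/\Gamma_0$. Let $Q^+=\bigoplus_{\nu\in Y}Q^+_\nu$ be the positive part of the De Concini--Kac quantum group at $\zeta$, with generators $E_i$ and root vectors $E_\beta$. The smash product $Q=Q^+\#\C\Lambda$ is a Hopf algebra with group-likes $K_\gamma$, $\gamma\in\Lambda$. Writing $K_i=K_{\alpha_i}$, we have
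\[
K_\gamma E_iK_\gamma^{-1}=\zeta^{(\gamma,\alpha_i)}E_i,\quad
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad S(E_i)=-K_i^{-1}E_i .
\]
The \emph{small quantum Borel algebra} is $u=Q/(E_\beta^\ell)$. The choice $\Gamma_0=\Gamma'$ gives the algebra $u_{\zeta,\Gamma}(\mathfrak b)$ of \cite{NVY2}, and $\Gamma_0=\{\gamma\in\Gamma\mid(\gamma,\Gamma)\subseteq\ell\Z\}$ gives the version in \cite{NP}. The standard algebra $u_\zeta(\mathfrak b)$ is the case $\Lambda=Y/\ell Y$.

The elements $E_\beta^\ell$ generate a central Hopf subalgebra of $Q$ \cite[Proposition 5.6]{DKP}. Hence the adjoint action $x\cdot y=\sum x_1yS(x_2)$ of $Q$ on itself factors through $u$.

The simple $u$-modules are the characters $\chi$ of $\Lambda$. Each $\mu\in Y$ defines one, $K_\gamma\mapsto\zeta^{(\gamma,\mu)}$, which we denote by $\mu$. For every $u$-module $M$, the action of $K_\mu^{-1}$ is an isomorphism
\begin{equation}\label{E:commute}
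\mu\otimes M\cong M\otimes\mu,\qquad\mu\in Y.
\end{equation}

\subsection{Cohomology}
We first recall the cohomology of $u$.

\begin{theorem}[{\cite[Theorem 2.5]{GK}, \cite[Proposition 5.6.3]{BNPP}}]\label{T:GK}
The ring $R=\Ext_u^\bullet(\C,\C)$ is a polynomial ring on generators of degree $2$ whose weights lie in $\ell Y$. The $R$-module $\Ext_u^\bullet(M,N)$ is finitely generated for all finite dimensional $M$ and $N$.
\end{theorem}

The references treat the standard algebra, but the choice of $\Lambda$ is immaterial. Indeed, let $u^+$ be the image of $Q^+$ in $u$. The groups $\Ext^\bullet_u(\C,\chi)$ are the $\Lambda$-isotypic components of $\Ext^\bullet_{u^+}(\C,\C)$, and the classes fixed by all $K_i$ have weights in $\ell Y$, so they are fixed by $\Lambda$.

The next lemma repeats the weight estimate behind Theorem~\ref{T:GK}.

\begin{lemma}\label{L:Tor}
$\Tor^Q_n(\C,\C)=0$ for $n>0$.
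\end{lemma}

\begin{proof}
This group is the $\Lambda$-invariant part of $\Tor_n^{Q^+}(\C,\C)$. The algebra $Q^+$ has a filtration, compatible with weights, whose associated graded algebra is a quantum affine space on the $E_\beta$ \cite[Proposition 1.7]{DK}. So each weight $\nu$ of $\Tor_n^{Q^+}(\C,\C)$ is a sum of $n$ distinct positive roots. Then $\rho-\nu$ is a weight of the classical simple module of highest weight $\rho$. This gives $|(\rho-\nu,\alpha_i^\vee)|\le h-1$, and hence $|(\nu,\alpha_i^\vee)|\le h<\ell$. If the $K_i$ act trivially in weight $\nu$, then $\ell$ divides every $(\nu,\alpha_i^\vee)$. Thus $\nu=0$ and $n=0$.
\end{proof}

\subsection{Cohomological Support}
Let $\bD$ be the bounded derived category of finite dimensional $u$-modules, so that $\stmod(u)=\bD/\thick(u)$. Here $\thick(-)$ denotes the thick subcategory generated by the given objects. Write
\[
\Hom^\bullet(M,N)=\bigoplus_n\Hom(M,\Sigma^nN),\qquad \HH^\bullet(M)=\Hom^\bullet(\C,M).
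\]
An element $r\in R$ acts through the morphisms $r\otimes M$, and composition is $R$-bilinear. All primes and localizations of $R$ will be homogeneous.

Let $\supp M$ be the set of primes containing $\ann M=\{r\mid r\otimes M=0\}$. We allow the irrelevant ideal $R^+$, so that $W(M)=\supp M\setminus\{R^+\}$. For homogeneous $r$, let $\kos r$ be the cone of $r:\Sigma^{-|r|}\C\to\C$, and let $V(r)$ be the set of primes containing $r$.

\begin{lemma}\label{L:support}
Let $M,N\in\bD$.
\begin{enumerate}
\item[(a)] $\supp M=\bigcup_\chi\Supp_R\Hom^\bullet(M\otimes\chi,\C)$. If $M\in\thick(\C)$, then also $\supp M=\Supp_R\HH^\bullet(M)$.
\item[(b)] $\supp(M\otimes N)\subseteq\supp M\cap\supp N$.
\item[(c)] $\supp((\kos r)\otimes M)=\supp(M\otimes(\kos r))=V(r)\cap\supp M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The objects $Z$ with $\Hom^\bullet(M,Z)_\p=0$ form a thick subcategory, and the characters generate $\bD$. Hence $\supp M=\bigcup_\chi\Supp_R\Hom^\bullet(M,\chi)$, which is equivalent to the first formula. For the second, argue in the same way with $\Hom^\bullet(Z,M)_\p$.

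(b) The functor $\chi\otimes-\otimes\chi^{-1}$ is the twist by the automorphism $E_i\mapsto\chi(K_i)E_i$, $K_\gamma\mapsto K_\gamma$. It acts trivially on $R$, because the weights of $R$ lie in $\ell Y\subseteq\Gamma_0$. Thus $\chi\otimes r=r\otimes\chi$, and the actions of $R$ by $r\otimes-$ and by $-\otimes r$ agree on $\Hom^\bullet(M,\chi)$. By the proof of (a), both actions define the same support. Now $r\otimes M=0$ implies $r\otimes M\otimes N=0$, and $N\otimes r=0$ implies $M\otimes N\otimes r=0$.

(c) Apply $\Hom^\bullet(-,\chi)$ to the triangles for the cones of $r\otimes M$ and $M\otimes r$, and use Nakayama's lemma.
\end{proof}

\section{A generation theorem for Demazure functors}

\subsection{Induction Functors}
Let $U$ be Lusztig's divided power quantum group at $\zeta$. By $G$-modules, $B$-modules and $P_i$-modules we mean integrable modules of type $1$, with weights in $X$, over $U$, over its positive Borel subalgebra $U^{\ge0}$, and over its $i$th minimal parabolic subalgebra. The one dimensional $B$-module of weight $\lambda$ is denoted by $\lambda$. It extends to $P_i$ when $(\lambda,\alpha_i^\vee)=0$. Put $H^0(\lambda)=\ind_B^G\lambda$, and define endofunctors of the bounded derived category of $B$-modules by
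\[
D=\operatorname{res}\circ R\ind_B^G,\qquad D_i=\operatorname{res}\circ R\ind_B^{P_i}.
\]
For a word $\mathbf w=s_{i_1}\cdots s_{i_k}$ in the simple reflections, set $D_{\mathbf w}=D_{i_1}\cdots D_{i_k}$. Fix a reduced word $\mathbf w_0$ for the longest element $w_0$ of the Weyl group.

\begin{theorem}[\cite{APW,An,RH,Wo}]\label{T:induction}\leavevmode
\begin{enumerate}
\item[(a)] The derived induction functors have finite cohomological dimension, preserve finite dimensionality, are transitive, and satisfy the tensor identity.
\item[(b)] $D\C=D_i\C=\C$, and $D_i\lambda=0$ if $(\lambda,\alpha_i^\vee)=1$.
\item[(c)] Let $\lambda$ be antidominant. Then $D\lambda=H^0(\lambda)$, and this module has lowest weight $\lambda$ and Weyl's character. If $\mathbf w$ is a reduced word for $w$, then $D_{\mathbf w}\lambda$ is concentrated in degree zero and, up to isomorphism, depends only on $w$ and $\lambda$. For $w=w_0$ it is $H^0(\lambda)$.
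\end{enumerate}
\end{theorem}

In (c), $D_{\mathbf w}\lambda$ is the dual of a Demazure module; see \cite[Sections 4--5]{RH}. That paper specializes to positive characteristic, but it deduces the result from filtrations over $\Z[q,q^{-1}]$, and the deduction is the same over $\C$.

By (a) and (b), restriction from $G$ or $P_i$ is fully faithful on derived categories. So the counits fit into functorial triangles
\[
D\to\operatorname{Id}\to C\to\Sigma D,\qquad D_i\to\operatorname{Id}\to C_i\to\Sigma D_i .
\]
The functor $C$ (resp.\ $C_i$) kills exactly the complexes restricted from $G$ (resp.\ $P_i$).

\begin{lemma}\label{L:vanishing}
Let $V$ be a bounded complex of finite dimensional $B$-modules.
\begin{enumerate}
\item[(a)] If $(\omega,\alpha_i^\vee)=1$, then $C_i((-\omega)\otimes C_iV)=0$.
\item[(b)] $CD_{\mathbf w_0}V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complexes $V$ with this property form a thick subcategory, which is stable under $-\otimes L$ for finite dimensional $P_i$-modules $L$. It contains $\lambda$ if $(\lambda,\alpha_i^\vee)=0$, since then $C_i\lambda=0$. It contains $\lambda$ if $(\lambda,\alpha_i^\vee)=1$, since then $C_i\lambda=\lambda$ and $\lambda-\omega$ extends to $P_i$. Take for $L$ the two dimensional module with weights $\omega$ and $\omega-\alpha_i$. Upward and downward induction on $(\lambda,\alpha_i^\vee)$ then shows that the subcategory contains every $\lambda$.

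(b) We may assume that $V$ is a module. Choose $\lambda$ so antidominant that all weights of $V^*\otimes\lambda$ are antidominant. By Theorem~\ref{T:induction}(c) and induction on a composition series, the map $\ind_B^G(V^*\otimes\lambda)\to V^*\otimes\lambda$ is onto. Dualizing gives an exact sequence
\[
0\to V\to\lambda\otimes L\to V'\to0
\]
with $L$ a finite dimensional $G$-module. The complex $D_{\mathbf w_0}(\lambda\otimes L)\cong H^0(\lambda)\otimes L$ is killed by $C$. Therefore $CD_{\mathbf w_0}V\cong\Sigma^{-1}CD_{\mathbf w_0}V'$. Since $CD_{\mathbf w_0}$ takes every module to a complex with cohomology in degrees $\ge-1$, repeating this argument gives $CD_{\mathbf w_0}V=0$.
\end{proof}

\subsection{The Homogeneous Coordinate Ring}
Put $\theta=-2\ell\rho\in\ell Y$, and consider the graded algebras
\[
\cA=\bigoplus_{n\ge0}H^0(n\theta),\qquad\cS=\bigoplus_{n\ge0}n\theta .
\]
The first is an algebra in $G$-modules. The evaluation maps $H^0(n\theta)\to n\theta$ make $\cS$ a quotient algebra of $\cA$ in $B$-modules. One should think of $\cS$ as the skyscraper at the base point of the flag variety.

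Let $\bM$ be the bounded derived category of graded right $\cA$-modules in $B$-modules, restricted to objects whose graded components have finite dimensional total cohomology. Finite dimensional $B$-modules act on $\bM$ by tensoring on the left. Induction takes $\cA$-modules to $\cA$-modules, and $R\ind\cE=\ind(J\otimes\cE)$ for an injective resolution $J$ of the trivial $B$-module. Hence $D$, $D_i$, $C$ and $C_i$ act on $\bM$, compatibly with forgetting the action of $\cA$. Vanishing can be tested on graded components, so Lemma~\ref{L:vanishing} holds in $\bM$.

The maps in the tensor identity come from adjunction and are therefore $\cA$-linear. Thus, for $V$ as in Lemma~\ref{L:vanishing} and $\cE\in\bM$,
\begin{equation}\label{E:tensor}
D_i(V\otimes D\cE)\cong D_iV\otimes D\cE,\qquad
D(V\otimes D_i\cE)\cong D(D_iV\otimes\cE).
\end{equation}
In the second formula, both sides are obtained by inducing $R\ind_B^{P_i}V\otimes R\ind_B^{P_i}\cE$ from $P_i$ to $G$.

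\subsection{Generation by Line Bundles}
The following theorem is the main step of the proof.

\begin{theorem}\label{T:generation}
In $\bM$ we have $\cS\in\thick\{\lambda\otimes D(\mu\otimes\cS)\mid\lambda,\mu\in Y\}$.
\end{theorem}

\begin{proof}
Let $\bT=\thick\{\lambda\otimes D(\mu\otimes\cS)\mid\lambda,\mu\in X\}$. It is stable under tensoring with finite dimensional $B$-modules. By \eqref{E:tensor} it is stable under each $D_i$, and hence under each $C_i$.

We claim that $D_{\mathbf w}\cS\in\bT$ for every reduced word $\mathbf w$, and argue by descending induction on its length. Let $w$ be the product of $\mathbf w$, and put
\[
\omega=\sum_{i\,:\,s_iw>w}\omega_i,\qquad\cE=(-\omega)\otimes D_{\mathbf w}\cS .
\]
Then $C_i\cE\in\bT$ for every $i$:
\begin{itemize}
\item Suppose $s_iw<w$. Then $w$ has a reduced word beginning with $s_i$, so the graded components of $D_{\mathbf w}\cS$ extend to $P_i$ by Theorem~\ref{T:induction}(c). So does $-\omega$. Hence $C_i\cE=0$.
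\item Suppose $s_iw>w$. Apply $C_i((-\omega)\otimes-)$ to the triangle
\[
D_iD_{\mathbf w}\cS\to D_{\mathbf w}\cS\to C_iD_{\mathbf w}\cS .
\]
The first term lands in $\bT$ by the induction hypothesis, and the third is killed by Lemma~\ref{L:vanishing}(a). Hence $C_i\cE\in\bT$.
\end{itemize}
Write $\mathbf w_0=s_{j_1}\cdots s_{j_m}$. The counits give maps
\[
D_{j_1}\cdots D_{j_m}\cE\to D_{j_1}\cdots D_{j_{m-1}}\cE\to\cdots\to D_{j_1}\cE\to\cE,
\]
whose cones $D_{j_1}\cdots D_{j_{k-1}}C_{j_k}\cE$ lie in $\bT$. By Lemma~\ref{L:vanishing}(b) and repeated use of the second formula in \eqref{E:tensor}, the first term is
\[
D_{\mathbf w_0}\cE\cong DD_{\mathbf w_0}\cE\cong D(V\otimes\cS)
\]
for some bounded complex $V$ of finite dimensional $B$-modules. It therefore lies in $\bT$. So $\cE\in\bT$, which proves the claim. The empty word gives $\cS\in\bT$.

It remains to replace $X$ by $Y$. Given $\mu\in X$, let $\varpi$ be the minuscule or zero weight in $-\mu+Y$, and let $L$ be the Weyl module of highest weight $\varpi$. For every positive root $\beta$ we have $0<(\varpi+\rho,\beta^\vee)\le h<\ell$, so Weyl's formula shows that $L$ has nonzero quantum dimension. Thus $\C$ is a summand of $L^*\otimes L$, and $D(\mu\otimes\cS)$ is a summand of
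\[
L^*\otimes L\otimes D(\mu\otimes\cS)\cong L^*\otimes D(L\otimes\mu\otimes\cS).
\]
The weights of $L\otimes\mu$ lie in $Y$, so $\bT$ is already generated by the objects with $\mu\in Y$. Finally, $\bM$ decomposes as a product according to the coset of the weights modulo $Y$. Projecting to the factor that contains $\cS$ removes the generators with $\lambda\notin Y$.
\end{proof}

\section{Projection onto the trivial module}

\subsection{The Big Cell}
A $B$-module with weights in $Y$ is a $u$-module, with $K_\gamma$ acting in weight $\nu$ by $\zeta^{(\gamma,\nu)}$. This is compatible with tensor products. The next lemma is the familiar identification of $Q^+$ with the coordinate ring of the big cell (cf.\ \cite{DL,Jo}). We include a proof to fix conventions.

Recall that $H^0(\mu)$ consists of the linear forms $f$ on $U$ with $f(by)=\mu(b)f(y)$ for $b\in U^{\ge0}$ that are integrable for the action $(xf)(y)=f(yx)$. Their product is $(fg)(y)=\sum f(y_1)g(y_2)$.

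\begin{lemma}\label{L:cell}
There are injective linear maps $\phi:H^0(\mu)\to Q^+K_\mu$, for $\mu\in Y$, with the following properties:
\begin{enumerate}
\item[(a)] $\phi(fg)=\phi(f)\phi(g)$, and the coefficient of $K_\mu$ in $\phi(f)$ is $f(1)$.
\item[(b)] $\phi$ maps $H^0(\mu)_{\mu+\nu}$ into $Q^+_\nu K_\mu$. For fixed $\nu$, this map is onto if $\mu$ is sufficiently antidominant.
\item[(c)] $\phi(E_if)=E_i\phi(f)-\phi(K_if)E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $Q^+\#\C Y$ and pass to $Q$ at the end. Let $\langle-,-\rangle$ be the Drinfeld pairing of this algebra with $U^{\le0}=U^0U^-$, normalized by
\begin{gather*}
\langle xx',y\rangle=\sum\langle x,y_1\rangle\langle x',y_2\rangle,\qquad
\langle x,yy'\rangle=\sum\langle x_2,y\rangle\langle x_1,y'\rangle,\\
\langle K_\mu,K_\nu\rangle=\zeta^{(\mu,\nu)},\qquad
\langle E_i,F_j\rangle=\delta_{ij}/(\zeta^{d_i}-\zeta^{-d_i}).
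\end{gather*}
It is the pairing of \cite[6.12]{Ja} composed with the antipode of $U^{\le0}$. The formula for that pairing on PBW monomials \cite[8.29--8.30]{Ja} shows that it specializes at $\zeta$ and that $Q^+_\nu K_\mu\times U^-_{-\nu}\to\C$ is perfect. Moreover, $\langle x,ty\rangle=\mu(t)\langle x,y\rangle$ for $x\in Q^+K_\mu$ and $t\in U^0$.

So there is a unique $\phi(f)\in Q^+K_\mu$ with $f(y)=\langle\phi(f),y\rangle$ for all $y\in U^{\le0}$. The map $\phi$ is injective because $U=U^{\ge0}U^-$. Part (a) and the first assertion of (b) are immediate. The second assertion follows from Weyl's character formula, since for sufficiently antidominant $\mu$ both spaces have dimension equal to Kostant's partition function at $\nu$.

For (c) we use the commutation rule of the Drinfeld double,
\[
yx=\sum\langle x_1,y_1\rangle\,x_2y_2\,\langle S(x_3),y_3\rangle ,\qquad y\in U^{\le0},
\]
which is multiplicative in $y$ and so can be checked on generators at generic $q$. For $x=E_i$ it reads
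\[
yE_i=\sum\langle E_i,y_1\rangle y_2+\sum\langle K_i,y_1\rangle E_iy_2+\sum\langle K_i,y_1\rangle K_iy_2\langle S(E_i),y_3\rangle .
\]
Apply $f$. The middle sum vanishes, and we obtain
\[
\phi(E_if)=E_i\phi(f)-\zeta^{(\mu,\alpha_i)}K_i\phi(f)K_i^{-1}E_i .
\]
By (b), $\zeta^{(\mu,\alpha_i)}K_i\phi(f)K_i^{-1}=\phi(K_if)$.
\end{proof}

Since $\theta\in\ell Y$, we have $K_\theta=1$ in $Q$. The lemma therefore gives a homomorphism $\phi:\cA\to Q^+\subseteq Q$ of $u$-module algebras, where $Q$ carries the adjoint action. Let $z\in H^0(\theta)$ be the element with $\phi(z)=1$. It is central in $\cA$, because $\phi$ is injective on each graded component, and $\cA/(z-1)\cong Q^+$ by (b). Hence, for a graded right $\cA$-module $\cE$,
\begin{equation}\label{E:localize}
\cE\otimes_\cA Q\cong\big(\varinjlim\cE_n\big)\otimes_{Q^+}Q,
\end{equation}
with the limit taken along multiplication by $z$. In particular, $-\otimes_\cA Q$ is exact on graded modules and kills those that vanish in large degrees.

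\subsection{The Bar Complex}
Let $M$ be a $u$-module, and let $P$ be a right $Q$-module in the category of $u$-modules. The maps $Q\otimes Q\to Q$ and $Q\otimes M\to M$ are $u$-linear for the adjoint action on $Q$. So the bar complex
\[
\Brr(P,M)=(\cdots\to P\otimes Q\otimes Q\otimes M\to P\otimes Q\otimes M\to P\otimes M)
\]
is a complex of $u$-modules under the diagonal action. It is exact in $P$ and in $M$, and its homology is $\Tor^Q_\bullet(P,M)$. Put $\Pi M=\Brr(\C,M)$, and let $\eta_M:M\to\Pi M$ be the inclusion of the last term. Then $\Pi$ extends to an exact endofunctor of the bounded above derived category of all $u$-modules, and $\eta$ to a natural transformation. We view $\bD$ as a thick subcategory of that category.

\begin{proposition}\label{P:projection}
Let $M$ be a finite dimensional $u$-module.
\begin{enumerate}
\item[(a)] $\Pi M\in\thick\{M\otimes\mu\mid\mu\in Y\}$. In particular, $\Pi M\in\bD$.
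\item[(b)] $\Pi M\in\thick(\C)$.
\item[(c)] Every morphism $M\to\Sigma^n\C$ in $\bD$ factors through $\eta_M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Apply the exact functor $\Psi(\cE)=\Brr(\cE\otimes_\cA Q,M)$, defined on the objects of $\bM$ with weights in $Y$, to Theorem~\ref{T:generation}.

By Lemma~\ref{L:cell}(a), $\cS\otimes_\cA Q=Q/\sum_iE_iQ=\C\Lambda$, and $u$ acts trivially on this space. The trivial right $Q$-module is a summand of $\C\Lambda$. So $\Pi M$ is a summand of $\Psi(\cS)$.

Now let $\mu\in Y$. By Theorem~\ref{T:induction}(c), the higher cohomology of $D(\mu\otimes\cS)$ vanishes in large graded degrees, so it does not contribute to \eqref{E:localize}. The zeroth cohomology is $\bigoplus_nH^0(\mu+n\theta)$. By Lemma~\ref{L:cell}, the map $\phi$ identifies $\varinjlim H^0(\mu+n\theta)$ with $Q^+K_\mu$, which is a free right $Q^+$-module of rank one. Hence $\Psi(D(\mu\otimes\cS))$ has homology only in degree zero, and
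\[
f\otimes m\mapsto\phi(f)m
\]
maps this homology bijectively onto $M$. By Lemma~\ref{L:cell}(c),
\[
E_i(f\otimes m)=E_if\otimes m+K_if\otimes E_im\ \mapsto\ E_i\phi(f)m .
\]
By Lemma~\ref{L:cell}(b), $K_\gamma(f\otimes m)\mapsto\zeta^{(\gamma,\mu)}K_\gamma\phi(f)m$. The homology is therefore the $u$-module $M\otimes\mu$. Using \eqref{E:commute}, for $\lambda,\mu\in Y$ we get
\[
\Psi(\lambda\otimes D(\mu\otimes\cS))\cong\lambda\otimes M\otimes\mu\cong M\otimes(\lambda+\mu),
\]
and (a) follows.

(b) The complex $\Brr(\C,M)$ and the diagonal action of $Q$ on it make sense for every $Q$-module $M$. Each $x\in Q$ thus defines an endomorphism of the universal $\delta$-functor $\Tor^Q_\bullet(\C,-)$. It is the scalar $\varepsilon(x)$ in degree zero, and hence in all degrees. So $u$ acts trivially on the homology of $\Pi M$, which is finite dimensional by (a).

(c) By Lemma~\ref{L:Tor}, $\eta_{\Sigma^n\C}$ is an isomorphism. Any $g:M\to\Sigma^n\C$ then equals $\eta_{\Sigma^n\C}^{-1}\circ\Pi(g)\circ\eta_M$.
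\end{proof}

\section{The tensor product property}

\subsection{Residue Objects}
Let $\p$ be a prime of $R$, possibly $R^+$. As $R$ is a polynomial ring, we can choose homogeneous $r_1,\dots,r_c\in\p$ that form a regular sequence generating $\p R_\p$. Set
\[
\kappa=(\kos{r_1})\otimes\cdots\otimes(\kos{r_c}),
\]
and let $\iota:\C\to\kappa$ be the canonical map. The long exact sequences show that $\HH^\bullet(\kappa)_\p$ is free of rank one, on $\iota$, over the graded field $R_\p/\p R_\p$.

\begin{lemma}\label{L:residue}
Let $Z\in\thick(\C)$ and $\p\in\supp Z$. Then there is a triangle
\[
\bigoplus_{j=1}^m\Sigma^{n_j}\kappa\to\kappa\otimes Z\to Z'\to
\]
with $m\ge1$ and $\p\notin\supp Z'$.
\end{lemma}

\begin{proof}
The module $\HH^\bullet(\kos{r_j})=R/(r_j)$ is concentrated in even degrees. So an endomorphism of $\kos{r_j}$ of even degree is determined by its composite with $\C\to\kos{r_j}$. It follows that
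\[
r_j\otimes(\kos{r_j})=0,\qquad r\otimes(\kos{r_j})=(\kos{r_j})\otimes r\quad\text{for all }r\in R .
\]
Hence each $r_j$ acts as zero on $\kappa$, and therefore on $Z_1=\kappa\otimes Z$. Consequently $Z_1\to(\kos{r_c})\otimes Z_1$ is split injective, and its target is a sum of shifts of $Z_1$. Repeating this with the other $r_j$, we see that $\iota\otimes Z_1$ has a retraction $\pi:\kappa\otimes Z_1\to Z_1$. Every map $g:\Sigma^n\C\to Z_1$ now extends along $\iota$ to the map $\pi\circ(\kappa\otimes g):\Sigma^n\kappa\to Z_1$.

The module $\HH^\bullet(Z_1)_\p$ is finitely generated over the graded field $R_\p/\p R_\p$, and it is nonzero by Lemma~\ref{L:support}(a),(c). Choose homogeneous $g_1,\dots,g_m\in\HH^\bullet(Z_1)$ that give a basis of it. Their extensions define a map $\bigoplus_j\Sigma^{n_j}\kappa\to Z_1$ that is an isomorphism on $\HH^\bullet(-)_\p$. Its cone $Z'$ lies in $\thick(\C)$ and has $\HH^\bullet(Z')_\p=0$. So $\p\notin\supp Z'$ by Lemma~\ref{L:support}(a).
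\end{proof}

\subsection{Classification of Ideals}
A \emph{thick right ideal} is a thick subcategory that is stable under $-\otimes N$ for all $N$. For a specialization closed set $\Omega\subseteq\Proj R$, let
\[
\Theta(\Omega)=\{M\in\stmod(u)\mid W(M)\subseteq\Omega\}.
\]
By Lemma~\ref{L:support}, this is a thick two-sided ideal. The same lemma shows that every closed subset of $\Proj R$ is $W(T)$ for a tensor product $T$ of objects $\kos r$.

\begin{theorem}\label{T:classification}
Every thick right ideal $\bI$ of $\stmod(u)$ equals $\Theta(\Omega)$, where $\Omega=\bigcup_{M\in\bI}W(M)$. Hence all thick right ideals are two-sided, and $\Theta$ is a bijection from specialization closed sets to thick right ideals.
\end{theorem}

\begin{proof}
Let $\widetilde\bI\subseteq\bD$ be the preimage of $\bI$. The action of $R$ descends to the Verdier quotient $\bD/\widetilde\bI$. Suppose that some module $N$ has $W(N)\subseteq\Omega$ but is nonzero in this quotient. Let $\mathfrak a\ne R$ be its annihilator there, and let $\p$ be a minimal prime over $\mathfrak a$. Take $r_1,\dots,r_c$ and $\kappa$ as above, and put
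\[
\mathcal H(-)=\Hom^\bullet_{\bD/\widetilde\bI}(N,-)_\p .
\]
Then $\mathcal H(N)\ne0$, and each $r_j$ acts nilpotently on all values of $\mathcal H$. A nilpotent operator on a nonzero module is not bijective, so the long exact sequences give
\begin{equation}\label{E:nonzero}
\mathcal H(\kappa\otimes N)\ne0 .
\end{equation}

Since $\ann N\subseteq\mathfrak a$, we have $\p\in\Omega$ or $\p=R^+$. So $\p\in\supp M$ for some module $M\in\widetilde\bI$; in the second case take $M=u$. By Lemma~\ref{L:support}(a), after replacing $M$ by some $M\otimes\chi$, we may assume that $\Hom^\bullet(M,\C)_\p\ne0$. By Proposition~\ref{P:projection}, the object $Z=\Pi M$ lies in $\widetilde\bI$ and in $\thick(\C)$, and $\Hom^\bullet(Z,\C)\to\Hom^\bullet(M,\C)$ is onto. In particular, $\p\in\supp Z$.

Tensor the triangle of Lemma~\ref{L:residue} on the right with $N$. Its middle term $\kappa\otimes Z\otimes N$ lies in $\widetilde\bI$, because $\kappa\otimes Z\in\thick(Z)$. Its third term $Z'\otimes N$ is annihilated by an element outside $\p$. So $\mathcal H$ kills both terms, and hence it kills $\kappa\otimes N$. This contradicts \eqref{E:nonzero} and proves the first assertion. The map $\Theta$ is injective because every closed set is a support.
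\end{proof}

\subsection{Proof of the Main Theorem}
Recall from \cite{NVY1} that a proper thick two-sided ideal $\bP$ is \emph{prime} if, for thick two-sided ideals $\bI$ and $\mathbf J$, the inclusion $\bI\otimes\mathbf J\subseteq\bP$ forces $\bI\subseteq\bP$ or $\mathbf J\subseteq\bP$. It is \emph{completely prime} if $M\otimes N\in\bP$ forces $M\in\bP$ or $N\in\bP$. The primes form the space $\Spc\stmod(u)$, whose closed sets are generated by the sets $\{\bP\mid M\notin\bP\}$.

\begin{proof}
(a) One inclusion is Lemma~\ref{L:support}(b). For the other, note that
\[
\bI=\{Z\in\stmod(u)\mid W(M\otimes Z)\subseteq W(M\otimes N)\}
\]
is a thick right ideal containing $N$. Choose a tensor product $T$ of objects $\kos r$ with $W(T)=W(N)$. Then $T\in\bI$ by Theorem~\ref{T:classification}, and Lemma~\ref{L:support}(c) gives
\[
W(M)\cap W(N)=W(M\otimes T)\subseteq W(M\otimes N).
\]

(b) Let $\bP=\Theta(\Omega)$ be prime, and suppose that $M\otimes N\in\bP$. By (a), $W(M)\cap W(N)\subseteq\Omega$. So $\Theta(W(M))\otimes\Theta(W(N))\subseteq\bP$, and therefore $M\in\bP$ or $N\in\bP$.

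(c) Only the homeomorphism remains to be proved. By (a), the ideal $\bP_\p=\{M\mid\p\notin W(M)\}$ is prime for each $\p\in\Proj R$. Conversely, let $\bP=\Theta(\Omega)$ be prime. By (a) and (b), the closed sets not contained in $\Omega$ form a nonempty family that is stable under finite intersections. Since $\Proj R$ is Noetherian, this family has a smallest member, which must be irreducible. If $\p$ is its generic point, then $W(M)\not\subseteq\Omega$ exactly when $\p\in W(M)$. Thus $\bP=\bP_\p$.

The map $\p\mapsto\bP_\p$ is therefore onto, and the preimage of $\{\bP\mid M\notin\bP\}$ is $W(M)$. As the sets $W(M)$ are all the closed subsets of $\Proj R$, the map is a homeomorphism.
\end{proof}

\begin{thebibliography}{NVY2}

\bibitem[An]{An} H.~H. Andersen, \emph{The strong linkage principle for quantum groups at roots of 1}, J. Algebra \textbf{260} (2003), 2--15.

\bibitem[APW]{APW} H.~H. Andersen, P.~Polo and K.~Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991), 1--59.

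\bibitem[AK]{AK} S.~Arkhipov and T.~Kanstrup, \emph{Demazure descent and representations of reductive groups}, arXiv:1303.3780.

\bibitem[BNPP]{BNPP} C.~P. Bendel, D.~K. Nakano, B.~J. Parshall and C.~Pillen, \emph{Cohomology for quantum groups via the geometry of the nullcone}, Mem. Amer. Math. Soc. \textbf{229} (2014), no.~1077.

\bibitem[BEH]{BEH} D.~J. Benson, K.~Erdmann and M.~Holloway, \emph{Rank varieties for a class of finite-dimensional local algebras}, J. Pure Appl. Algebra \textbf{211} (2007), 497--510.

\bibitem[BIK]{BIK} D.~J. Benson, S.~B. Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 573--619.

\bibitem[BW]{BW} D.~J. Benson and S.~Witherspoon, \emph{Examples of support varieties for Hopf algebras with noncommutative tensor products}, Arch. Math. \textbf{102} (2014), 513--520.

\bibitem[BKN]{BKN} B.~D. Boe, J.~R. Kujawa and D.~K. Nakano, \emph{Tensor triangular geometry for quantum groups}, arXiv:1702.01289.

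\bibitem[Ca]{Ca} J.~F. Carlson, \emph{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem[CI]{CI} J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717.

\bibitem[Co]{Co} K.~Coulembier, \emph{On naturality of cohomological support for small quantum groups}, arXiv:2611.10519.

\bibitem[DK]{DK} C.~De Concini and V.~G. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. \textbf{92}, Birkh\"auser, 1990, 471--506.

\bibitem[DKP]{DKP} C.~De Concini, V.~G. Kac and C.~Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. \textbf{5} (1992), 151--189.

\bibitem[DL]{DL} C.~De Concini and V.~Lyubashenko, \emph{Quantum function algebra at roots of 1}, Adv. Math. \textbf{108} (1994), 205--262.

\bibitem[DS]{DS} I.~Dell'Ambrogio and D.~Stanley, \emph{Affine weakly regular tensor triangulated categories}, Pacific J. Math. \textbf{285} (2016), 93--109.

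\bibitem[FP]{FP} E.~M. Friedlander and J.~Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. \textbf{139} (2007), 317--368.

\bibitem[GK]{GK} V.~Ginzburg and S.~Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. \textbf{69} (1993), 179--198.

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} A.~Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.

\bibitem[NVY1]{NVY1} D.~K. Nakano, K.~B. Vashaw and M.~T. Yakimov, \emph{Noncommutative tensor triangular geometry}, Amer. J. Math. \textbf{144} (2022), 1681--1724.

\bibitem[NVY2]{NVY2} D.~K. Nakano, K.~B. Vashaw and M.~T. Yakimov, \emph{Noncommutative tensor triangular geometry and the tensor product property for support maps}, Int. Math. Res. Not. IMRN (2022), 17766--17796.

\bibitem[NP]{NP} C.~Negron and J.~Pevtsova, \emph{Support for integrable Hopf algebras via noncommutative hypersurfaces}, arXiv:2005.02965.

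\bibitem[No]{No} P.~N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979), 337--357.

\bibitem[RH]{RH} S.~Ryom-Hansen, \emph{A $q$-analogue of Kempf's vanishing theorem}, Mosc. Math. J. \textbf{3} (2003), 173--187.

\bibitem[SvdK]{SvdK} A.~Samokhin and W.~van der Kallen, \emph{Highest weight category structures on $\operatorname{rep}(\mathbf B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem[St]{St} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975), 173--177.

\bibitem[Wo]{Wo} D.~Woodcock, \emph{Schur algebras and global bases: new proofs of old vanishing theorems}, J. Algebra \textbf{191} (1997), 331--370.

\end{thebibliography}

\end{document}
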